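\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\mes}{\mathbf m}
\newcommand{\Ca}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mat}{Mat}

\title[Rigidity of tensor products]{Rigidity of tensor products of representations of classical Lie groups}
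\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bufetov and Gorin proved that a random component of a tensor product of irreducible representations of a classical group of large rank is described by the quantized free convolution. We show that the error is $n^{-1}\log^{O(1)}n$ in the Wasserstein distance, where $n$ is the size of the matrices, as soon as two of the limit profiles are nontrivial. This is optimal up to the logarithmic factor. The result covers unitary, orthogonal and symplectic groups, any fixed number of factors, and restrictions to subgroups. It follows from a pointwise estimate which needs no smoothness of the limit shape and holds at its edges and cusps. For arbitrary highest weights of polynomial size we obtain the rate $n^{-1/2}\log^{O(1)}n$ in the Kolmogorov distance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
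We begin with a special case of our results. Let $G$ be one of the compact groups $U(n)$, $SO(n)$, $Sp(n)$. Here $n$ is the dimension of the defining representation, and $N$ will denote the rank. To a highest weight $\lambda\in\mathbb Z^N$ we attach $\wh\lambda\in\mathbb Z^n$. For $U(n)$ it is $\lambda$ itself. For the other groups
$$
\wh\lambda=(\lambda_1,\dots,\lambda_{N-1},|\lambda_N|,\,0,\,-|\lambda_N|,-\lambda_{N-1},\dots,-\lambda_1),
$$
where the middle zero is present only for odd $n$. The \emph{counting measure} $m[\lambda]$ is the Lebesgue measure on the union of the intervals
$$
\Bigl[\frac{\wh\lambda_i+n-i}{n},\frac{\wh\lambda_i+n-i+1}{n}\Bigr],\qquad i=1,\dots,n.
$$

A \emph{random component} of a finite-dimensional representation $V$ is a highest weight $\nu$ chosen with probability proportional to the dimension of its isotypic subspace. Bufetov and Gorin \cite[Theorems 1.1 and 2.7]{BG} proved the Law of Large Numbers for $m[\nu]$ when $V$ is a tensor product or a restriction of irreducible representations. For tensor products the limit is their quantized free convolution $\otimes$. Their theorem gives no rate of convergence. Write $W_1$ and $d_K$ for the $L^1$ and $L^\infty$ distances between distribution functions.

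\begin{theorem}\label{T_intro}
Let $\lambda^1,\lambda^2$ be highest weights of $G$ with coordinates $O(n)$. Suppose that $m[\lambda^1]$ and $m[\lambda^2]$ converge weakly as $n\to\infty$, and that neither limit is the uniform measure on an interval of length one. Let $\nu$ be a random component of $V_{\lambda^1}\otimes V_{\lambda^2}$. Then with probability at least $1-\exp(-\log^4n)$,
$$
W_1\bigl(m[\nu],\,m[\lambda^1]\otimes m[\lambda^2]\bigr)\le C\,\frac{\log^7n}{n}.
$$
\end{theorem}

The counting measures of \cite{BG} consist of equal atoms, and differ from ours by $O(1/n)$ in both distances. A measure with $n$ equal atoms is at $W_1$-distance at least $1/(4n)$ from every measure with density at most $1$. Thus the power of $n$ cannot be improved.

The article contains the following results.
\begin{enumerate}
\item Theorem \ref{T_main} treats any fixed number of factors and bounds the difference of the distribution functions at every point. It also gives a bound which requires no assumption on the weights.
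\item Theorem \ref{T_res} does the same for restrictions to smaller subgroups.
\item Corollary \ref{C_Kol} gives the rate $n^{-1}\log^6n$ in the distance $d_K$, and the rigidity of the individual coordinates $\nu_i$, under an explicit condition on the limit measures.
\item All of these follow from a local law, Theorem \ref{T_local}.
\end{enumerate}
We expect that $d_K=O(n^{-1}\log n)$ for all weights without exception. We do not prove this. Besides logarithms, our estimate loses near atoms of the Perelomov--Popov measures of the limit, and when all factors but one are nearly trivial.

\subsection{Historic overview}
Biane \cite{Bi} related tensor products for $U(n)$ to the free convolution when the weights grow very fast. The linear regime is the subject of \cite{BG}. Collins, Novak and \'Sniady \cite{CNS} proved the asymptotic freeness conjectured there, and extended the Law of Large Numbers for $U(n)$ to all semiclassical scalings. Finer results for $U(n)$ include Gaussian fluctuations of moments \cite{BG2}, and local limits in the bulk \cite{Go,GP} and at the edge \cite{Ah}, in a weakened form or under additional assumptions. Restrictions for $U(n)$ are lozenge tilings, for which nearly optimal concentration estimates are known in a class of domains, see \cite{Hu}.

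For sums of randomly rotated Hermitian matrices, Bao, Erd\H os and Schnelli obtained the rate $n^{-1+\eps}$ in the bulk \cite{BES1} and at regular edges \cite{BES2}. We know of no earlier bound of comparable strength for tensor products of representations of orthogonal or symplectic groups, and these groups are our main concern.

\subsection{Our methods}
We do not use asymptotics of characters. As in \cite{Bi,CNS}, we work with the Perelomov--Popov matrices, whose entries are operators on $V$. We rotate the tensor factors by independent Brownian motions on $G$. This is a version of Voiculescu's liberation process \cite{Vo}; see \cite{Pa} for a related interpolation. We follow the resolvent along characteristics, an idea taken from the proofs of local laws for Dyson and unitary Brownian motions \cite{HL,AL}.

Two further ingredients are needed. First, we make the spectral parameter a matrix. The characteristic flow is then an explicit holomorphic self-map of a matrix half-plane, and the Schwarz lemma replaces all stability analysis at edges and cusps. Second, the matrix entries do not commute, so a transposed resolvent could be much larger than the resolvent. Lemma \ref{L_transp} rules this out, for all series at once.

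\section{Setup and results}

\subsection{Preliminaries}
Let $\Ca_p(z)=\int p(dy)/(z-y)$. A compactly supported probability measure $\mes$ with density at most $1$ is encoded by the function $\xi(y)=\frac{d\mes}{du}(1+y/n)$, which has integral $n$. By the Markov--Krein correspondence \cite[Theorem 1.10]{BG} there are probability measures $p$ and $p^-$, supported in the convex hull of $\operatorname{supp}\xi$, such that
\begin{equation}\label{eq_MK}
h(z):=\exp\int\frac{\xi(y)\,dy}{z-y}=1+n\,\Ca_p(z)=\frac1{1-n\,\Ca_{p^-}(z)}.
\end{equation}
Every compactly supported probability measure $p$ arises in this way. Note that $|h(z)|^{\pm1}\le1+n/\Im z$. For $\mes=m[\lambda]$ we write $\xi_\lambda,h_\lambda,p_\lambda$. Explicitly,
$$
h_\lambda(z)=\prod_{i=1}^n\Bigl(1+\frac1{z-\wh\lambda_i+i-1}\Bigr).
$$

By \eqref{eq_MK}, the quantized $R$-transform of \cite{BG} is $R^{quant}_\mes(w)=n^{-1}R_p((e^w-1)/n)$. Therefore, by \cite[Theorem 2.9]{BG}, the operation $\otimes$ corresponds to the free convolution of the measures $p$. Similarly, the quantized projection $pr^\otimes_\alpha$ corresponds to the free compression of $p$ by a projection of trace $\alpha$, with $n$ replaced by $\alpha n$.

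\begin{definition}
A weight $\lambda$ is \emph{$\delta$-nontrivial} if $m[\lambda](I)\le1-\delta$ for every interval $I$ of length one.
\end{definition}

Our pointwise bound involves the function
$$
J_\mes(u)=\sup_{y\ge1/n}\exp\bigl|\Re\Ca_\mes(u+iy)\bigr|.
$$

\subsection{Main results}
For highest weights $\lambda^1,\dots,\lambda^k$ of $G$ set
$$
V=V_{\lambda^1}\otimes\dots\otimes V_{\lambda^k},\qquad D=n+\max_{i,j}|\lambda^j_i|,\qquad L=\log D.
$$

\begin{theorem}[Tensor products]\label{T_main}
Let $k\ge2$ and $\delta>0$. Let $\nu$ be a random component of $V$, and let $\mes=m[\lambda^1]\otimes\dots\otimes m[\lambda^k]$. There is $C=C(k,\delta)$ such that the following holds with probability at least $1-\exp(-L^4)$.
\begin{enumerate}
\item[(a)] For arbitrary weights, $d_K(m[\nu],\mes)\le CL^6n^{-1/2}$.
\item[(b)] If two of the weights are $\delta$-nontrivial, then
$$
\bigl|m[\nu]((-\infty,u])-\mes((-\infty,u])\bigr|\le\frac{CL^6}{n}J_\mes(u)\quad\text{for all }u\in\mathbb R,
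$$
and $W_1(m[\nu],\mes)\le CL^7D/n^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Restrictions]\label{T_res}
Let $k\ge1$. Let $G_0\subset G$ be the group of the same series acting on $\mathbb C^{n_0}$, where $\alpha=n_0/n\in[\delta,1-\delta]$. Then Theorem \ref{T_main} holds for a random component $\nu$ of $V|_{G_0}$ and $\mes=pr^\otimes_\alpha(m[\lambda^1]\otimes\dots\otimes m[\lambda^k])$. In part (b), one $\delta$-nontrivial weight suffices.
\end{theorem}

Theorem \ref{T_intro} is the case $D=O(n)$ of Theorem \ref{T_main}(b).

\subsection{Notation}
Constants $c,C$, and those implicit in $\lesssim$, $\asymp$, $O(\cdot)$, depend only on $k$ and $\delta$. We may assume that $L$ is large, since otherwise the theorems are trivial. Outside Section \ref{S_res}, the symbols $\xi,h,p$ refer to the measure $\mes$ of Theorem \ref{T_main}. Thus $p=p_1\boxplus\dots\boxplus p_k$, where $p_j=p_{\lambda^j}$.

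Put $F=1/\Ca_p$. There are holomorphic self-maps $\omega_j$ of the upper half-plane, the subordination functions \cite[Chapter 3]{MS}, such that
\begin{equation}\label{eq_sub}
\Ca_{p_j}(\omega_j)=1/F,\qquad \omega_1+\dots+\omega_k=z+(k-1)F,
\end{equation}
and $\omega_j=F+R_{p_j}(1/F)$ for large $z$. We write
$$
\eta=\Im z,\qquad f=\Im F,\qquad w_j=f-\Im\omega_j.
$$
Under $p_j$, the function $F/(\omega_j-y)$ has mean $1$ and second absolute moment $f/\Im\omega_j$. Hence $w_j\ge0$. Also $\sum_jw_j=f-\eta$.

\section{Corollaries}

For a measure $\mes$ as in \eqref{eq_MK}, let $q^+(\mes)$ and $q^-(\mes)$ be the largest masses of atoms of $p$ and $p^-$. They do not depend on $n$.

\begin{corollary}\label{C_Kol}
In Theorem \ref{T_main}, let $D=O(n)$ and $m[\lambda^j]\to\mes^j$ weakly. Suppose that $\sum_jq^\pm(\mes^j)<k-1$ for both signs. Then with probability at least $1-\exp(-\log^4n)$,
$$
d_K(m[\nu],\mes)=O(n^{-1}\log^6n).
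$$
In particular, for all $i$ the $\mes$-mass to the right of $(\wh\nu_i+n-i)/n$ is $(i+O(\log^6n))/n$.
\end{corollary}

\begin{proof}
At least two of the $\mes^j$ are not uniform on a unit interval, so Theorem \ref{T_main}(b) applies. It remains to bound $h=1+n/F$ and $1/h=1-n/(F+n)$.

Suppose that $F/n\to0$ along a sequence of $n$ and $z$. Outside the interval $I_j=\{y:|y-\omega_j|\le\sqrt{n|F|}\}$, of length $o(n)$, we have $F/(\omega_j-y)=o(1)$. The Cauchy--Schwarz inequality gives $1-o(1)\le p_j(I_j)f/\Im\omega_j$. Hence $\Im\omega_j/f\le q^+(\mes^j)+o(1)$. This contradicts $\sum_j\Im\omega_j>(k-1)f$. The same argument applies to $F+n$, because $\Ca_{p_j^-}(\omega_j)=1/(F+n)$.
\end{proof}

The hypothesis is the analogue of Belinschi's condition for a free convolution to have bounded density \cite{Be}. By \eqref{eq_MK}, it holds if one $\mes^j$ has density bounded away from $1$ and another is not uniform on a unit interval. Where the density of $\mes$ is bounded below, the corollary determines each $\nu_i$ up to $O(\log^6n)$.

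Through the correspondence of \cite[Section 3.2]{BG}, Theorem \ref{T_res} also bounds the height function of axially symmetric lozenge tilings.

\section{Resolvents, differential operators, and characteristics}

\subsection{Perelomov--Popov matrices}
Let $\mathcal E=\operatorname{End}V$, with normalized trace $\tau$. For $U\in\Mat_n(\mathcal E)$, let $\Tr U=\sum_iU_{ii}\in\mathcal E$. Let $U^\top$ be the transpose in the factor $\Mat_n$ only. For $Sp(n)$ it is taken with respect to the symplectic form, and differs from the usual transpose by a unitary conjugation.

Put $\theta=0,1,-1$ for $U(n),SO(n),Sp(n)$, and $n'=n-\theta$. Choose a basis $X_\alpha$ of the Hermitian matrices $i\mathfrak g$, orthonormal for $\Tr XX'$ if $\theta=0$, and for $\frac12\Tr XX'$ otherwise. Then
\begin{equation}\label{eq_X}
\sum_\alpha X_\alpha UX_\alpha=\Tr U-\theta U^\top,\qquad
\sum_\alpha X_\alpha\Tr(X_\alpha U)=U-\theta^2U^\top.
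\end{equation}
Let $X_\alpha^{(j)}\in\mathcal E$ be the action of $X_\alpha$ on the $j$th factor of $V$. Define
$$
A_j=\sum_\alpha X_\alpha\otimes X_\alpha^{(j)},\quad A=\sum_jA_j,\quad
\nabla_{j\alpha}=[X^{(j)}_\alpha,\,\cdot\,],\quad\Delta=\frac1{2n'}\sum_{j,\alpha}\nabla_{j\alpha}^2.
$$
The matrices $A_j$ and $A_j^\top$ are self-adjoint, and $\|A_j\|\lesssim D$. Invariance gives $\nabla_{j\alpha}A_j=-[X_\alpha,A_j]$.

The operator $\Tr(z-A)^{-1}$ acts on the $\nu$-isotypic subspace by a scalar $g_\nu(z)$. Likewise $\Tr(z-A_j)^{-1}=g_{\lambda^j}(z)$.

\begin{lemma}\label{L_PP}
For $\eta\ge1$ we have $|1+g_\lambda(z)-h_\lambda(z)|\lesssim(1+|h_\lambda(z)|)/\eta$.
\end{lemma}

\begin{proof}
We use the formulas of Perelomov and Popov \cite{PP}, see also \cite[Section 7.1]{Mo}. For $U(n)$ they say $1+g_\lambda=h_\lambda$. For the other groups, let $\rho$ be the half-sum of the positive roots and $u=z+\rho_1$. Then
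$$
g_\lambda(z)=\Bigl(1-\frac\theta{2u+1}\Bigr)\Bigl(\prod_y\Bigl(1+\frac1{u-y}\Bigr)-1\Bigr),
$$
where $y$ runs over $\pm(\lambda_i+\rho_i)$, and also over $0$ if $n$ is odd. The numbers $y-\rho_1$ differ by at most $1$ from the distinct integers $\wh\lambda_i-i+1$. So the product equals $h_\lambda(z)e^{O(1/\eta)}$.
\end{proof}

\subsection{A matrix spectral parameter}
Let $\HH=\{K\in\Mat_k:\Im K>0\}$, and let $\tr$ be the trace on $\Mat_k$. For $K\in\HH$ put
$$
Y=\Im K,\qquad |v|_K=\|Y^{-1/2}vY^{-1/2}\|.
$$
Up to a factor, this is the Carath\'eodory metric of $\HH$. We denote the associated distance by $\dist$. By the Schwarz--Pick lemma \cite{Ha}, holomorphic maps into $\HH$, either from $\HH$ or from the half-plane with metric $|dz|/\eta$, do not increase lengths.

Let $\pi_j=e_je_j^*$ be the coordinate projections of $\mathbb C^k$, and let $\A=\sum_j\pi_j\otimes A_j$. The \emph{free model} is obtained by replacing the $A_j$ with free variables of laws $p_j$. For an expression in $\A$, we write $\varphi(\cdot)$ for its entrywise expectation in the free model. Define
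$$
Q(K)=(K-\A)^{-1},\qquad M(K)=\varphi(Q(K)),\qquad R(K)=K-M(K)^{-1}.
$$
With $W=-\Im R$ we have
\begin{equation}\label{eq_var}
\varphi\bigl((Q-M)^*Y(Q-M)\bigr)=-\Im M-M^*YM=M^*WM,
\end{equation}
so $W\ge0$.

\begin{lemma}\label{L_flow}
The matrix $R(K)$ is diagonal. For $0\le s\le1$ put $M_s=sM+(1-s)\diag M$ and $\Phi_s(K)=R+M_s^{-1}$. Then $\Phi_s$ maps $\HH$ holomorphically into itself, and $M(\Phi_s(K))=M_s$.
\end{lemma}

\begin{proof}
The summands of $\A$ in the free model are free over $\Mat_k$. By the additivity of the operator-valued $R$-transform \cite[Chapter 9]{MS}, the local inverse of $K\mapsto M$ near $K=iy$, for large $y$, is $M\mapsto\diag(R_{p_j}(M_{jj}))+M^{-1}$. This proves the first and last claims near such points. They extend by analyticity once we know that $\Phi_s(\HH)\subset\HH$.

Let $\Gamma(B)=-\Im B-B^*WB$. Then $R+B^{-1}\in\HH$ if and only if $\Gamma(B)>0$. The map $\Gamma$ is concave and commutes with conjugation by diagonal sign matrices. Since $M_s$ is a convex combination of such conjugates of $M$, we get $\Gamma(M_s)>0$.
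\end{proof}

We shall stay close to the following characteristics. Let $\one=(1,\dots,1)^*$. For $0\le s<1$ put
$$
t=1-s,\qquad P=s\one\one^*+t,\qquad K(z,s)=\diag(\omega_j-F)+FP^{-1}.
$$
The imaginary part of $K(z,s)$ is $P^{-1}\gamma P^{-1}$, where
\begin{equation}\label{eq_gamma}
\gamma=\eta P+\sum_jw_j(P-P\pi_jP)\ge\eta P.
\end{equation}
In particular $\Im K(z,s)\ge\eta/k$. As in Lemma \ref{L_flow}, continuation from large $z$ gives
$$
M(K(z,s))=P/F,\qquad\Phi_{s'}(K(z,s))=K(z,ss').
$$

\subsection{Differential operators}
Write $K=R+M^{-1}$. For the moment $R$ may be any diagonal matrix with $K-R$ invertible. Put $E=\A-R$ and
$$
T=M^{-1}(Q-M)M^{-1}=(1+TM)E=E(1+MT),\qquad\Theta=\Tr T.
$$
Here $\Tr$ and $\top$ act on each of the $k^2$ blocks. We have
\begin{equation}\label{eq_dT}
dT=(1+TM)\,dE\,(1+MT)+T\,dM\,T.
\end{equation}
Let $c_j=[\pi_j,M]=M[K,\pi_j]M$. Since $\nabla_{j\alpha}E=-[\pi_jX_\alpha,E]$, we obtain
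\begin{equation}\label{eq_grad}
\nabla_{j\alpha}T=[T,\pi_jX_\alpha]+Tc_jX_\alpha T.
\end{equation}
Put $S=\Theta-\theta T^\top$ and $o=M-\diag M$. From \eqref{eq_X}, \eqref{eq_grad} and $\sum_j[\pi_j,c_j]=2o$,
\begin{align}
\sum_\alpha(\nabla_{j\alpha}T)X_\alpha&=n'T\pi_j+(Tc_j-\pi_j)S,\label{eq_div}\\
\Delta T&=T+ToT+\frac1{n'}\sum_j(Tc_j-\pi_j)S(c_jT+\pi_j).\label{eq_Lap}
\end{align}

Now return to $R=R(K)$ and $M=M(K)$, so that $\varphi(T)=0$. Define
$$
\wh Q=Y^{1/2}QY^{1/2},\quad\wh M=Y^{1/2}MY^{1/2},\quad\wh T=\wh Q-\wh M,\quad\wh\Theta=\Tr\wh T,
$$
$$
\beta(K)=\max_j\bigl(|[K,\pi_j]|_K+\|Y^{1/2}\pi_jY^{-1/2}\|\bigr).
$$
The operator $\wh Q$ is the resolvent at $i$ of a self-adjoint operator. Hence $\|\wh Q\|,\|\wh M\|\le1$, and
\begin{equation}\label{eq_Ward}
\Tr\wh T^*\wh T=n\varphi(\wh T^*\wh T)-\Im\wh\Theta-2\Re(\wh M^*\wh\Theta).
\end{equation}
A similar identity holds for $\wh T\wh T^*$. In the next statement $U,U',U''\in\Mat_n(\mathcal E)$ stand for blocks of $\wh T$, and $x,x'\in\mathcal E$ for entries of $\wh\Theta$.

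\begin{proposition}\label{P_transport}
(i) We have $\nabla_{j\alpha}x=\Tr(X_\alpha Z_j)$, where $Z_j$ is a linear combination, with coefficients $O(\beta)$, of the matrices $U$ and $(U^\top U'^\top)^\top$.

(ii) Let $|v|_K\le1$, $K_s=\Phi_s(K)$, $v_s=d\Phi_s(v)$, and
$$
O_s=\tr\bigl(v_s(\Tr Q(K_s)-nM(K_s))\bigr).
$$
Then $(\Delta-s\partial_s)O_s$ is a linear combination, with coefficients $O(\beta^2/n)$, of
\begin{gather*}
x,\qquad xx',\qquad\Tr(U[x,U']),\qquad\bigl(\Tr UU'-n\varphi(UU')\bigr)x,\\
\Tr(UU'^\top),\qquad\Tr(U^\top U'),\qquad\Tr(UU'^\top U''),
\end{gather*}
where everything is evaluated at $K_s$.
\end{proposition}

\begin{proof}
We have $\wh T=Y^{1/2}MTMY^{1/2}$. When \eqref{eq_grad} and the last sum in \eqref{eq_Lap} are written in terms of $\wh T$, the matrices $c_j,\pi_j$ become
$$
Y^{-1/2}[K,\pi_j]Y^{-1/2},\quad Y^{1/2}M\pi_jM^{-1}Y^{-1/2},\quad Y^{-1/2}M^{-1}\pi_jMY^{1/2}.
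$$
These are $O(\beta)$, because $M\pi_jM^{-1}=\pi_j-M[K,\pi_j]$ and $M^{-1}\pi_jM=\pi_j+[K,\pi_j]M$. Part (i) follows from the identity $\Tr(UX_\alpha U')=\Tr(X_\alpha(U^\top U'^\top)^\top)$.

For (ii), let a dot denote the derivative at $K_s$ in the direction $v_s$. Then $O_s=\tr(u\Theta)$, where $u=Mv_sM=M\dot RM-\dot M$. The matrices $R,\dot R$ do not depend on $s$, and $s\partial_sM=o$. Hence
$$
s\partial_sT=ToT,\qquad s\partial_su=o\dot RM+M\dot Ro-\dot o.
$$
By \eqref{eq_Lap},
\begin{equation}\label{eq_O}
(\Delta-s\partial_s)O_s=\tr\bigl((u-s\partial_su)\Theta\bigr)+\frac1{n'}\sum_j\tr\Tr\bigl(u(Tc_j-\pi_j)S(c_jT+\pi_j)\bigr).
\end{equation}
Next, $\dot M=-\varphi(Qv_sQ)=-u-M\varphi(TuT)M$, so $\varphi(TuT)=-\dot R$. Also $-\sum_jc_j\dot Rc_j=o\dot Ro+\diag(o\dot Ro)$. Since $\tr\circ\,\varphi$ is a trace, for every $B\in\Mat_k$ we get
\begin{align*}
\sum_j\tr\varphi\bigl(u(Tc_j-\pi_j)B(c_jT+\pi_j)\bigr)&=\tr\bigl((o\dot Ro+\diag(o\dot Ro)-\diag u)B\bigr)\\
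&=-\tr\bigl((u-s\partial_su)B\bigr).
\end{align*}
Thus the first term of \eqref{eq_O} is minus the free-model value of the coefficient of $\Theta$ in the second, applied to $\Theta$. By the Schwarz--Pick lemma $|v_s|_{K_s}\le1$. So \eqref{eq_O} is a combination, with coefficients $O(\beta^2/n)$, of $\Tr(UxU'')-n'\varphi(UU'')x$ and $\Tr(UU'^\top U'')$, where now $U$ and $U''$ may also be the identity. Commuting $x$ to the right gives the stated list.
\end{proof}

\section{Asymptotics of resolvents}

Define
\begin{gather*}
\kappa=\Bigl(\frac f{\min_j\Im\omega_j}\Bigr)^{1/2},\qquad H=1+\frac{\kappa n}{|F|},\qquad\N=\eta|\Im h|=\frac{n\eta f}{|F|^2},\\
\eta_s=s\eta+t\min_j\Im\omega_j,\qquad\N_s=\frac{n\eta_sf}{|F|^2}.
\end{gather*}
Then $\N\le\N_s\le n$ and $|h|\le H$. By the Schwarz lemma, these quantities change by bounded factors when $z$ moves by at most $\eta/2$.

We call $z$ \emph{admissible} if $|\Re z|\le D^2$, $\eta\le D^3$, and
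\begin{equation}\label{eq_adm}
\N\ge L^6H^2\quad\text{on the vertical segment from $z$ to $\Re z+iD^3$}.
\end{equation}
This forces $\eta\ge L^6$. The aim of this section is the following statement.

\begin{theorem}[Local law]\label{T_local}
For arbitrary weights and every admissible $z$,
$$
\mathbb P\bigl(|1+g_\nu(z)-h(z)|>CL^3H/\eta\bigr)\le\exp(-cL^5).
$$
\end{theorem}

We first relate $g_\nu$ to $\wh\Theta$. With $R=\diag(\omega_j-F)$ and $M=P/F$, the formula $T=(1-EM)^{-1}E$ makes sense also at $s=1$. There, by \eqref{eq_sub},
$$
T=E+E\one(z-A)^{-1}\one^*E,\qquad F^{-2}\one^*T\one=(z-A)^{-1}-1/F.
$$
For $\eta\ge1$ and $|z|\le2D^3$, all of $E,T,F^{\pm1}$ have norm at most $D^C$. So we can fix $t_0=D^{-C_0}$ such that at $K(z,1-t_0)$
\begin{equation}\label{eq_end}
\Tr(z-A)^{-1}-n/F=F^{-2}\one^*\Theta\one+O(D^{-4}).
\end{equation}
From now on $s\le1-t_0$. All operators below then have norm at most $D^C$, and all bounds $B$ lie between $D^{-C}$ and $D^C$.

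\subsection{Bounds outside a small set}
For a rectangular matrix $X$ over $\mathcal E$, let $\|X\|_2^2=\sum\tau(X_{ij}^*X_{ij})$, and define the norm
$$
\|X\|_\eps=\inf\bigl\{\|X'\|+\eps^{-1}\|X''\|_2:\ X=X'+X''\bigr\}.
$$
Fix $\eps>0$, and write $X\prec B$ if $\|X\|_{D^C\eps}\le CB$. Because of the polynomial bounds, this relation respects sums, integrals, adjoints, products, and tensoring with an identity matrix of size $D^{O(1)}$. The $\|\cdot\|_2$-distance from $X$ to the operator norm ball of radius $B$ is $\|(|X|-B)_+\|_2$. Therefore $X^*X\prec B^2$ implies $X\prec B$.

For $U\in\Mat_n(\mathcal E)$, let $\col U$ and $\row U$ be the column and the row formed by its $n^2$ entries. Write $U\prec_2B$ if both are $\prec B$. This property is preserved by $\top$. Up to unitary scalar matrices between the factors,
\begin{equation}\label{eq_rules}
\begin{gathered}
\col(ZU)=(Z\otimes1)\col U,\qquad\row(UZ)=(\row U)(Z\otimes1),\\
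\Tr(UU')=\row U\col U',\qquad(UU')^\top=(\row U\otimes1)(\col U'\otimes1).
\end{gathered}
\end{equation}
For the usual transpose the last identity reads $\langle\psi,(UU')^\top\psi'\rangle=\sum_{a,b,c}\langle U_{ab}^*\psi_c,U'_{bc}\psi'_a\rangle$. It shows that $U,U'\prec_2B$ implies $(UU')^\top\prec B^2$.

\begin{lemma}\label{L_Ito}
Let $O(\sigma)\in\mathcal E$ be smooth on $[\sigma_0,0]$, with $|\sigma_0|\lesssim L$. Suppose that $O(\sigma_0)\prec B_0$ with $B_0\ge1$, and that $(\Delta-\partial_\sigma)O\prec a(\sigma)$. Suppose also that the row and the column of the operators $\nabla_{j\alpha}O/\sqrt{n'}$ are $\prec b(\sigma)$. Then for $\Lambda\ge1$,
$$
\|O(0)\|_{\eps'}\le\Lambda+C\Bigl(B_0+\int a\Bigr),\qquad\eps'=D^C\Bigl(\eps+\exp\Bigl(-c\Lambda^2\Big/\!\int b^2\Bigr)\Bigr).
$$
\end{lemma}

\begin{proof}
Let $u_\sigma$ be the action on $V$ of Brownian motion on $G^k$, so that $u_{\sigma_0}=1$ and $du=iu\sum X^{(j)}_\alpha\circ d\mathsf B_{j\alpha}/\sqrt{n'}$. Put $Z_{j\alpha}=i\nabla_{j\alpha}O/\sqrt{n'}$. It\^o's formula gives
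$$
u_0O(0)u_0^*=O(\sigma_0)+\int u\,\bigl((\partial_\sigma-\Delta)O\bigr)\,u^*d\sigma+\sum_{j,\alpha}\int uZ_{j\alpha}u^*\,d\mathsf B_{j\alpha}.
$$
Our norms are unitarily invariant, so only the martingale needs attention.

Let $e,e'$ be the spectral projections of $\sum Z^*Z$ and $\sum ZZ^*$ for $[0,Cb^2]$, with $C$ large. Replacing each $Z$ by $e'Ze$ changes the martingale by a term whose mean squared $\|\cdot\|_2$-norm is at most $D^C\eps^2$. Let $X$ be the real or the imaginary part of the new martingale. For self-adjoint $X,Z$, the second derivative of $y\mapsto\tau(e^{X+yZ})$ at $0$ is at most $\tau(e^XZ^2)$. So It\^o's formula gives $\mathbb E\,\tau(e^{yX})\le\exp(Cy^2\int b^2)$ for real $y$. Consequently
$$
\mathbb E\|(|X|-\Lambda/2)_+\|_2^2\le D^C\exp\Bigl(-c\Lambda^2\Big/\!\int b^2\Bigr).
$$
Since $O(0)$ is deterministic, it suffices to choose one path on which the sum of these squared norms does not exceed its mean.
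\end{proof}

\subsection{Estimates near a characteristic}
In this subsection $K_0=K(z,s)$, $M_0=P/F$, and $H^2\le\N_s$. We number the factors so that $\Im\omega_1$ is minimal. We say that $K$ is \emph{near} $K_0$ if $|K-K_0|_{K_0}\le1/2$. The next lemma concerns $k\times k$ matrices only, and is proved in the Appendix.

\begin{lemma}\label{L_geo}
At $K_0$ we have $n\tr\varphi(\wh T^*\wh T)\lesssim\N_s$ and $|Y^{-1/2}P^{-1}\one|^2\lesssim1/\eta$. For every $B\in\Mat_k$,
\begin{equation}\label{eq_diag}
n\,|(\diag B)M_0^{-1}|_{K_0}\lesssim H\,|M_0^{-1}BM_0^{-1}|_{K_0}.
\end{equation}
Put $\beta_s=(n/(t\N_s))^{1/2}$. For $K$ near $K_0$,
\begin{equation}\label{eq_beta}
\beta(K)\lesssim\beta_s,\qquad|\pi_1|_K+\beta_s\max_j|\pi_j-\pi_1|_K\lesssim H/\N_s.
\end{equation}
\end{lemma}

\begin{lemma}\label{L_Harnack}
Suppose that $\wh\Theta(K_0)\prec\N_s$. Then for $K$ near $K_0$ we have $\wh\Theta(K)\prec\N_s$, and every block $U$ of $\wh T(K)$ satisfies $U\prec_2\N_s^{1/2}$.
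\end{lemma}

\begin{proof}
For $K=K_0$ this follows from \eqref{eq_Ward} and Lemma \ref{L_geo}. In general, take $Y,\wh Q,\wh M,\wh T$ at $K_0$ and write $K=K_0+Y^{1/2}vY^{1/2}$. The resolvent identity gives
\begin{equation}\label{eq_star}
\begin{gathered}
Y^{1/2}Q(K)Y^{1/2}=(1+\wh Mv)^{-1}\wh M+(1+\wh Mv)^{-1}\wh T_*(1+v\wh M)^{-1},\\
\wh T_*=\wh T-\wh T(1+v\wh Q)^{-1}v\wh T.
\end{gathered}
\end{equation}
By \eqref{eq_rules}, the blocks of $\wh T_*$ are $\prec_2\N_s^{1/2}$, and $\Tr\wh T_*\prec\N_s$. The same formula in the free model gives $\varphi(\wh T_*)=O(\N_s/n)$. Finally, $\wh T(K)$ is $\wh T_*-\varphi(\wh T_*)$ multiplied on both sides by bounded scalar matrices.
\end{proof}

The following lemma is the key to the noncommutativity.

\begin{lemma}\label{L_transp}
Suppose that $\wh\Theta(K_0)\prec B$ and $|K-K_0|_{K_0}\le r$, where $H(r+B/\N_s)\lesssim1/L$. Then every block $U$ of $\wh T(K)$ satisfies $U^\top\prec H$.
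\end{lemma}

\begin{proof}
Keep $Y$ and $R$ at their values at $K_0$. Let $T,c_j,S$ correspond to the decomposition $K=R+M_*^{-1}$. Then $Y^{1/2}M_0TM_0Y^{1/2}$ is the operator $\wh T_*$ of \eqref{eq_star}. It suffices to prove the claim for its blocks. In this proof $U,U'$ denote these blocks, and $x$ denotes an entry of $\Tr\wh T_*$. By \eqref{eq_star}, $x\prec B+r\N_s$.

Let $Z=(1+TM_*)_{aj}$, so that $Z(A_j-R_{jj})=T_{aj}$. By the definitions of $A_j$ and $\nabla_{j\alpha}$,
$$
\Bigl(\sum_\alpha(\nabla_{j\alpha}Z)X_\alpha\Bigr)^\top=A_j^\top Z^\top-(ZA_j)^\top.
$$
The left side is given by \eqref{eq_div}. Let $\sharp$ denote the transposition in both indices, $(X^\sharp)_{ja}=(X_{aj})^\top$. We obtain
$$
(\A^\top-R)(1+M_*^\sharp T^\sharp)=(1+n'\diag M_*)T^\sharp+\Xi,\qquad\Xi=\sum_j\pi_jM_*^\sharp\bigl((Tc_j-\pi_j)S\bigr)^\sharp.
$$
We solve this for $T^\sharp$. Put
$$
M_1=M_*-M_0,\qquad h'=1+n'/F,\qquad Q'=(K_0+n'P^{-1}-\A^\top)^{-1}.
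$$
Since $h'-(\A^\top-R)M_0=Q'^{-1}M_0$, we find
\begin{equation}\label{eq_solved}
M_0T^\sharp M_0=(h'Q'-M_0)(1+M_0^{-1}M_1^\sharp T^\sharp M_0)-Q'\bigl(n'(\diag M_1)T^\sharp+\Xi\bigr)M_0.
\end{equation}

Multiply \eqref{eq_solved} by $Y^{1/2}$ on both sides. The matrices $Y$ and $M_0$ are symmetric, so the left side becomes $\wh T_*^\sharp$. The shift $n'P^{-1}$ is self-adjoint, so $\|Y^{1/2}Q'Y^{1/2}\|\le1$. Also $|h'|\lesssim H$ and $|M_0^{-1}M_1M_0^{-1}|_{K_0}\lesssim r$. By \eqref{eq_diag}, the terms without $\Xi$ therefore have the form $O(H)+O(rH)\wh T_*^\sharp$ in operator norm.

In $\Xi$, write the leading factor $\pi_j$ as $\pi_1+(\pi_j-\pi_1)$, and use $\sum_j(Tc_j-\pi_j)=-1$. As in Proposition \ref{P_transport}, the matrices $c_j,\pi_j$ inside the bracket become $O(\beta_s)$. By \eqref{eq_beta}, the blocks of $Y^{-1/2}\Xi M_0Y^{1/2}$ are then combinations, with coefficients $O(H/\N_s)$, of
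$$
x,\qquad U,\qquad(UU'^\top)^\top,\qquad U^\top x.
$$
The first three are $\prec\N_s$. For the third one this is the last rule in \eqref{eq_rules}, which needs no bound on the operator norm of $U'^\top$. Altogether,
$$
\wh T_*^\sharp=Z_0+\sum_iB_i\wh T_*^\sharp B_i'x_i,
$$
with $O(1)$ terms, where $Z_0\prec H$, $\|B_i\|,\|B_i'\|\le1$ and $x_i\prec1/L$. Move to $Z_0$ the contribution of the parts of the $x_i$ that are small in $\|\cdot\|_2$. The remaining linear map of $\wh T_*^\sharp$ has norm at most $1/2$ for both $\|\cdot\|$ and $\|\cdot\|_2$. The Neumann series gives $\wh T_*^\sharp\prec H$.
\end{proof}

\begin{lemma}\label{L_comm}
Under the assumptions of Lemma \ref{L_transp}, let $x$ be an entry of $\wh\Theta(K)$, and let $U,U'$ be blocks of $\wh T(K)$. Then the row and the column of the operators $\nabla_{j\alpha}x/\sqrt{n'}$ are $\prec H/\sqrt t$, and $\Tr(U[x,U'])\prec H\N_s$.
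\end{lemma}

\begin{proof}
Let $Z_j$ be as in Proposition \ref{P_transport}(i). By \eqref{eq_rules} and the two previous lemmas,
$$
U^\top U'^\top\prec_2H\N_s^{1/2},\qquad U^\top U'^\top\prec H^2\le\N_s,\qquad(U^\top U'^\top)^\top\prec\N_s.
$$
Hence $Z_j\prec_2\beta_sH\N_s^{1/2}$ and $Z_j,Z_j^\top\prec\beta_s\N_s$. The first claim follows from the orthogonality of the $X_\alpha$.

By \eqref{eq_X}, $[A_j,x]=Z_j-\theta^2Z_j^\top$. These commutators sum to zero, because $x$ commutes with the diagonal action of $G$. Therefore
$$
[\wh T,x]=\sum_j\wh Q\,Y^{-1/2}(\pi_j-\pi_1)Y^{-1/2}\,[A_j,x]\,(\wh M+\wh T).
$$
Now \eqref{eq_rules} and \eqref{eq_beta} give $\col[x,U']\prec(H/\N_s)\N_s^{3/2}$. This implies the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{T_local}}
For admissible $z$ put $r(z)=L^5H/\N$, so that $rH\le1/L$. Let $c_0=1/100$. Let $\mathcal K(z)$ be the set of $K$ such that
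$$
\dist(K,K(z',s))\le r(z)\quad\text{for some }|z'-z|\le c_0\eta,\ 0\le s\le1-t_0.
$$
By the Schwarz--Pick lemma, $\mathcal K(z)$ is invariant under all $\Phi_s$. Consider the statement
$$
\mathcal P(z,\eps):\qquad\|\wh\Theta(K)\|_\eps\le L^3H(z)\quad\text{for all }K\in\mathcal K(z).
$$
If $\eta=D^3$, then $\wh Q$ and $\wh M$ are both within $O(D^{-2})$ of $Y^{1/2}K^{-1}Y^{1/2}$. So $\mathcal P(z,\eps)$ holds there for every $\eps$. Let $z_-=z-i\eta/L$ be admissible. We claim that
\begin{equation}\label{eq_step}
\mathcal P(z,\eps)\ \Longrightarrow\ \mathcal P\bigl(z_-,D^C(\eps+e^{-cL^5})\bigr).
\end{equation}

\emph{Step 1: analytic extension.} Fix $s$, and let $Y=\Im K(z,s)$. The function
$$
\Psi(z',v)=Y^{1/2}\,(\Tr Q-nM)\bigl(K(z',s)+Y^{1/2}vY^{1/2}\bigr)\,Y^{1/2}
$$
is holomorphic for $|z'-z|\le2c_0\eta$ and $\|v\|\le c_0$. On this set $\Psi\prec\N_s$ by Lemma \ref{L_Harnack}. For $|z'-z|\le c_0\eta$ and $\|v\|\le r/2$, the hypothesis gives $\Psi\prec L^3H$.

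We apply the three circles theorem twice, with the norm $\|\cdot\|_{D^C\eps}$. First enlarge the radius in $z'$ to $(c_0+1/L)\eta$. This costs a factor $n^{O(1/L)}=O(1)$. Then enlarge the radius in $v$ to $Cr$, along complex lines. This costs the power $O(1/\log(1/r))$ of
$$
\N_s/(L^3H)\le r^{-3}\N_s/\N.
$$
The exponent is at most $1/2$, since $r\le1/L$. We conclude that
\begin{equation}\label{eq_B}
\wh\Theta(K)\prec B_s:=L^3H(\N_s/\N)^{1/2}
\end{equation}
whenever $\dist(K,K(z',s))\le3r(z_-)$ and $|z'-z_-|\le c_0\Im z_-$.

\emph{Step 2: the error terms.} Let $\dist(K,K(z',s))\le r(z_-)$, with $z'$ as above. Lemmas \ref{L_Harnack}--\ref{L_comm} apply, because $HB_s/\N_s\le L^{-3}$. Now let $Y=\Im K$. The derivative of $\Tr Q-nM$ in the direction $Y^{1/2}vY^{1/2}$, multiplied by $Y^{1/2}$ on both sides, equals
$$
-\bigl(\Tr\wh Tv\wh T-n\varphi(\wh Tv\wh T)\bigr)-\wh Mv\wh\Theta-\wh\Theta v\wh M.
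$$
Take for $v$ a matrix unit. Cauchy's estimate and \eqref{eq_B} give $\Tr UU'-n\varphi(UU')\prec B_s/r$. So every term listed in Proposition \ref{P_transport}(ii) is
$$
\prec H\N_s+B_s^2/r\lesssim LH\N_s.
$$
After multiplication by $\beta_s^2/n$ this becomes $LH/t$.

\emph{Step 3: integration along the flow.} Let $K\in\mathcal K(z_-)$ be within $r(z_-)$ of $K(z',s_0)$, and let $|v|_K\le1$. We apply Lemma \ref{L_Ito} to $O(\sigma)=O_{e^\sigma}$. The point $\Phi_{e^\sigma}(K)$ is within $r(z_-)$ of $K(z',s_0e^\sigma)$. By Step 2 and Lemma \ref{L_comm} we may take
$$
a=LH/t,\qquad b^2=H^2/t,\qquad t=1-s_0e^\sigma\ge t_0.
$$
The matrix $\Phi_0(K)$ is diagonal and near $\diag(\omega_j(z'))$. Lemma \ref{L_PP} and \eqref{eq_sub} therefore give $\|O_0\|\lesssim H$. Since $\|O_s-O_0\|\le D^Cs$, we can choose $\sigma_0=-CL$ and $B_0=H$. Then $\int d\sigma/t\lesssim L$.

With $\Lambda=L^3H(z_-)/(2k^2)$, Lemma \ref{L_Ito} bounds $\|O_1\|_{\eps'}$ by $\Lambda+CL^2H$, where $\eps'=D^C(\eps+e^{-cL^5})$. Each of the $k^2$ entries of $\wh\Theta(K)$ equals $O_1$ for a suitable $v$. As $L$ is large, \eqref{eq_step} follows.

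\emph{Step 4: conclusion.} The bound in $\mathcal P$ is reproduced exactly at each step, and only $\eps$ changes. Start at height $D^3$ with $\eps=e^{-L^5}$. After $O(L^2)$ steps the disc $|z'-z|\le c_0\eta$ contains the given admissible point, and $\eps\le e^{CL^3-cL^5}$. Write $y=Y^{-1/2}P^{-1}\one$, so that $F^{-2}\one^*\Theta\one=y^*\wh\Theta y$. By \eqref{eq_end} and Lemma \ref{L_geo}, at the given point
$$
\|\Tr(z-A)^{-1}-n/F\|_\eps\lesssim L^3H/\eta.
$$
This operator is normal, and its distribution under $\tau$ is that of $1+g_\nu(z)-h(z)$. Chebyshev's inequality completes the proof. \qed

\section{Concentration phenomena}

\subsection{Proof of Theorem \ref{T_main}}
The functions $\xi_\nu,\xi$ are supported in $[-CD,CD]$, and their primitives are $1$-Lipschitz. Also $J_\mes$ changes by a bounded factor over a distance $1/n$. So it suffices to estimate $\int_{-\infty}^x(\xi_\nu-\xi)$ for integers $|x|\le CD$. Put
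$$
\Sigma(z)=\int\frac{\xi_\nu(y)-\xi(y)}{z-y}\,dy=\log h_\nu(z)-\log h(z).
$$
Since $\int\xi_\nu=\int\xi$, we have
\begin{equation}\label{eq_count}
\pi\int_{-\infty}^x(\xi_\nu-\xi)=\int_0^\infty\Re\Sigma(x+i\eta)\,d\eta.
\end{equation}

At $x+iD^3$ we have $\N\asymp n$ and $H\asymp1$. If this point is not admissible, then $n\lesssim L^6$ and the theorem is trivial. Otherwise let $z_x=x+i\eta_x$ be the lowest admissible point above $x$. Equality holds in \eqref{eq_adm} at $z_x$. Set
$$
I_x=\sup_{\eta_x\le\eta\le D^3}\frac{H^2}{|h|}(x+i\eta)\ge1.
$$

Apply Theorem \ref{T_local} at all admissible points $z_x+il$, $l=0,1,\dots$, for all $x$. With probability at least $1-\exp(-L^4)$, all these estimates hold. Together with Lemma \ref{L_PP} they give $|h_\nu-h|\lesssim L^3H/\eta$. The right side is at most $L^{-3}|h|$ by \eqref{eq_adm}. Both logarithms have imaginary part in $(-\pi,0)$, so
\begin{equation}\label{eq_Sigma}
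|\Sigma(x+i\eta)|\lesssim L^3I_x/\eta.
\end{equation}
Since $|\Sigma'|\le\pi/\eta$, this extends to all $\eta\in[\eta_x,D^3]$. This range contributes $O(L^4I_x)$ to \eqref{eq_count}. The range $\eta>D^3$ contributes $O(1)$, because there $|\Sigma|\lesssim nD/\eta^2$.

For the remaining range we use
$$
\Bigl|\arctan\frac{\eta_x}u-\frac{\eta_xu}{u^2+\eta_x^2}\Bigr|\lesssim\frac{\eta_x^2}{u^2+\eta_x^2}.
$$
It gives
$$
\Bigl|\int_0^{\eta_x}\Re\Sigma\,d\eta-\eta_x\Re\Sigma(z_x)\Bigr|\lesssim\int\frac{\eta_x^2\,|\xi_\nu-\xi|(y)}{(x-y)^2+\eta_x^2}\,dy.
$$
Let $\psi=|\arg h(z_x)|$. We may bound $|\xi_\nu-\xi|$ either by $\xi_\nu+\xi$ or by $2-\xi_\nu-\xi$. So the right side is $\lesssim\eta_x\min(\psi,\pi-\psi)+\eta_x|\Sigma(z_x)|$. At $z_x$ we have $\eta_x\sin\psi=\N/|h|=L^6H^2/|h|$. We have proved that
\begin{equation}\label{eq_final}
\Bigl|\int_{-\infty}^x(\xi_\nu-\xi)\Bigr|\lesssim L^6I_x.
\end{equation}

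\emph{Part (a).} By \eqref{eq_adm}, $H^2/|h|\le\eta$. Since $\Im\omega_j\ge\eta$, we also have $H^2\lesssim1+n|\Im h|/\eta$, and hence $H^2/|h|\lesssim1+n/\eta$. Therefore $I_x\lesssim\sqrt n$.

\emph{Part (b).} If $\lambda^j$ is $\delta$-nontrivial, then $p_j(I)\le1-c$ for every interval $I$ of length $cn$. Indeed, otherwise there would be a sequence of such weights whose shifted and rescaled measures $p_j$ tend to a point mass. By \eqref{eq_MK}, the shifted counting measures would tend to the uniform measure on a unit interval, which is impossible.

Fix $z$, let $\Im\omega_1$ be minimal, and choose a $\delta$-nontrivial $\lambda^j$ with $j\ne1$. The variance of $F/(\omega_j-y)$ under $p_j$ is $\varsigma^2=w_j/\Im\omega_j$. If $\varsigma$ is small, Chebyshev's inequality gives $|\omega_j-F-y|\lesssim\varsigma|F|$ outside a set of $p_j$-mass $c/2$. Hence $\varsigma\gtrsim\min(1,n/|F|)$. Since $\Im\omega_1\ge w_j$,
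$$
\kappa^2\le f/w_j=1+\varsigma^{-2}\lesssim1+|F|^2/n^2.
$$
It follows that $H\lesssim1+|h|$ and $I_x\lesssim J_\mes(1+x/n)$. With \eqref{eq_final}, this is the pointwise bound.

For every probability measure $p$, the set of $x$ where $\sup_{\eta>0}|\Ca_p(x+i\eta)|>y$ has Lebesgue measure $O(1/y)$; this is the weak type inequality for the maximal Poisson and conjugate Poisson integrals \cite[Chapters I and III]{Ga}. Apply it to $p$ and $p^-$ in \eqref{eq_MK}. For $y\ge2$, the set where $J_\mes>y$ then has measure $O(1/y)$. Also $J_\mes\le1+n$. So the integral of $J_\mes$ over an interval of length $O(D/n)$ is $O(LD/n)$, and the bound on $W_1$ follows. \qed

\subsection{Proof of Theorem \ref{T_res}}\label{S_res}
We realize the restriction by means of one more tensor factor. Let $d$ be the difference of the ranks of $G$ and $G_0$. Put $\ell=D^{10}$ and $\mu=(\ell,\dots,\ell,0,\dots,0)$, with $d$ nonzero coordinates. This weight is $c$-nontrivial.

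Decompose $V$ under the Levi subgroup $U(d)\times G_0$, and let $(\nu',\nu)$ be the highest weights that occur. All the weights $\zeta=(\nu',\nu)+\mu$ are dominant for $G$. By Weyl's character formula, they are exactly the components of $V\otimes V_\mu$, with the same multiplicities. Weyl's dimension formula gives
$$
\frac{\dim V_\zeta}{\dim V_\mu\,\dim(\nu',\nu)}=\prod_a\frac{\langle\zeta+\rho,a\rangle}{\langle\mu+\rho,a\rangle}=1+O(n^2D/\ell),
$$
where $a$ runs over the positive roots outside the Levi subgroup. So an event for $\nu$ is at most twice as likely for $V|_{G_0}$ as for $V\otimes V_\mu$. Moreover, $\xi_\zeta(y)=\xi_\nu(y+d)$ for $|y|\le\ell/2$.

It remains to compare the predictions. Let $\xi_\ell,h_\ell$ be those for $V\otimes V_\mu$, and let $\xi_0,h_0$ be those for $V|_{G_0}$. By the product formula for $h_\mu$, the measure $p_\mu$ has an atom of mass $\alpha+O(n/\ell)$ at $-d$. Its other atoms have modulus at least $\ell$. Let $\mathsf a,\mathsf b$ be free with laws $p_1\boxplus\dots\boxplus p_k$ and $p_\mu$, and let $e$ be the spectral projection of $\mathsf b$ at $-d$. For $|z|\lesssim D$ and $\eta\ge1$, the Schur complement formula gives
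$$
(z-\mathsf a-\mathsf b)^{-1}=e(z+d-e\mathsf ae)^{-1}e+O(D^2/\ell).
$$
Changing the trace of $e$ to $\alpha$ changes the trace of the right side by $O(n/\ell)$, by the rank inequality. Hence $h_\ell(z)=h_0(z+d)+O(D^{-7})$ in this region. In particular, the two functions $J$ are comparable at corresponding points with $|x|\lesssim D$, and they are bounded at $x_0=-CD$.

Finally, write $\int_{x_0}^x\xi_\ell$ as $-\pi^{-1}\Im\int\log h_\ell(z)\,dz$ along three sides of a rectangle of height $1$, and do the same for $\xi_0$. The vertical sides contribute $O(L)$, since $|h|^{\pm1}\le1+n/\eta$. Therefore
$$
\int_{x_0}^x\bigl(\xi_\ell(y)-\xi_0(y+d)\bigr)dy=O(L)\quad\text{for }|x|\lesssim D.
$$
Theorem \ref{T_main} for $V\otimes V_\mu$, applied at $x$ and $x_0$, now gives (a) and the pointwise bound in (b). The bound on $W_1$ follows from the latter as before. \qed

\section{Appendix: Geometry of the characteristics}

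We prove Lemma \ref{L_geo}. Recall that $\Im\omega_1$ is minimal. Since $\Im\omega_i=\eta+\sum_{j\ne i}w_j$, formula \eqref{eq_gamma} gives, for $y\in\mathbb C^k$,
$$
y^*\gamma y=s\eta|\one^*y|^2+t\sum_i\Im\omega_i\,|y_i|^2+st\sum_jw_j\Bigl|\sum_{i\ne j}y_i\Bigr|^2.
$$
The last sum is at most $k$ times the previous one. For $i\ge2$ we have $w_i\le f/2$, so $\Im\omega_i\asymp f$. Therefore
$$
y^*\gamma y\asymp\eta_s|\one^*y|^2+tf\sum_{i\ge2}|y_i|^2,\qquad\eta_s\le f,\qquad tf\le\kappa^2\eta_s.
$$
Put $|y|_\pm=|\gamma^{\pm1/2}y|$. For $j\ge2$ we obtain
\begin{gather*}
|e_1|_+\lesssim\eta_s^{1/2},\qquad|e_j-e_1|_+\lesssim(tf)^{1/2},\qquad|\one|_-\lesssim\eta_s^{-1/2},\qquad|e_j|_-\lesssim(tf)^{-1/2}.
\end{gather*}
Since $Pe_1=\one-t\sum_{i\ge2}e_i$ and $Pe_j=s\one+te_j$, also
$$
|Pe_1|_-+|Pe_j|_-\lesssim\eta_s^{-1/2},\qquad|P(e_j-e_1)|_-\lesssim\kappa(t/f)^{1/2},\qquad P\lesssim\gamma/\eta_s.
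$$
At $K_0$ we have $Y=P^{-1}\gamma P^{-1}$, so $|B|_{K_0}=\|\gamma^{-1/2}PBP\gamma^{-1/2}\|$.

By \eqref{eq_var}, $n\tr\varphi(\wh T^*\wh T)=n|F|^{-2}\sum_jw_j|e_j|_+^2$. This is $\lesssim\N_s$, because $t\sum_{j\ge2}w_j\le\eta_s$. Also $|Y^{-1/2}P^{-1}\one|=|\one|_-$. This proves the first two claims.

For \eqref{eq_diag}, normalize $B$ so that $\|\gamma^{-1/2}B\gamma^{-1/2}\|=|F|^{-2}$. Then
$$
|B_{11}|\lesssim\eta_s|F|^{-2},\qquad|B_{jj}-B_{11}|\lesssim\kappa(\eta_stf)^{1/2}|F|^{-2}.
$$
Write $\diag B=B_{11}+\sum_{j\ge2}(B_{jj}-B_{11})\pi_j$. The left side of \eqref{eq_diag} is
$$
n|F|\,\|\gamma^{-1/2}P(\diag B)\gamma^{-1/2}\|\lesssim\kappa n/|F|\le H.
$$

For \eqref{eq_beta}, note that $\beta_s=|F|(\eta_stf)^{-1/2}\ge t^{-1/2}$. Since $\sum_j\pi_j=1$, it suffices to bound the terms of $\beta$ with $j\ge2$. We have $P[K_0,\pi_j]P=sF(e_j\one^*-\one e_j^*)$, so $|[K_0,\pi_j]|_{K_0}\lesssim\beta_s$. From $\pi_j=P\pi_jP^{-1}+M_0[K_0,\pi_j]$ we get
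$$
\|Y^{1/2}\pi_jY^{-1/2}\|\le|e_j|_+|e_j|_-+|[K_0,\pi_j]|_{K_0}\lesssim\beta_s.
$$
Further, $|\pi_1|_{K_0}\lesssim1/\eta_s$ and $|\pi_j-\pi_1|_{K_0}\lesssim\kappa(t/(f\eta_s))^{1/2}$. So the left side of the second inequality in \eqref{eq_beta} is $\lesssim\kappa|F|/(f\eta_s)\le H/\N_s$.

For $K$ near $K_0$ the imaginary parts are comparable, and $|[K-K_0,\pi_j]|_{K_0}\le\|Y^{1/2}\pi_jY^{-1/2}\|$. Hence \eqref{eq_beta} holds at $K$ as well. \qed

\begin{thebibliography}{BES2}
\bibitem[AL]{AL} A.~Adhikari, B.~Landon, Local law and rigidity for unitary Brownian motion, arXiv:2202.06714.
\bibitem[Ah]{Ah} A.~Ahn, Airy point process via supersymmetric lifts, arXiv:2009.06839.
\bibitem[BES1]{BES1} Z.~Bao, L.~Erd\H os, K.~Schnelli, Convergence rate for spectral distribution of addition of random matrices, arXiv:1606.03076.
\bibitem[BES2]{BES2} Z.~Bao, L.~Erd\H os, K.~Schnelli, Spectral rigidity for addition of random matrices at the regular edge, arXiv:1708.01597.
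\bibitem[Be]{Be} S.~Belinschi, $L^\infty$-boundedness of density for free additive convolutions, Rev. Roumaine Math. Pures Appl. 59 (2014).
\bibitem[Bi]{Bi} P.~Biane, Representations of unitary groups and free convolution, Publ. RIMS 31 (1995).
\bibitem[BG]{BG} A.~Bufetov, V.~Gorin, Representations of classical Lie groups and quantized free convolution, Geom. Funct. Anal. 25 (2015), arXiv:1311.5780.
\bibitem[BG2]{BG2} A.~Bufetov, V.~Gorin, Fluctuations of particle systems determined by Schur generating functions, Adv. Math. 338 (2018).
\bibitem[CNS]{CNS} B.~Collins, J.~Novak, P.~\'Sniady, Semiclassical asymptotics of $\mathrm{GL}_N(\mathbb C)$ tensor products and quantum random matrices, arXiv:1611.01892.
\bibitem[Ga]{Ga} J.~Garnett, Bounded Analytic Functions, Academic Press, 1981.
\bibitem[Go]{Go} V.~Gorin, Bulk universality for random lozenge tilings near straight boundaries and for tensor products, arXiv:1603.02707.
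\bibitem[GP]{GP} V.~Gorin, L.~Petrov, Universality of local statistics for noncolliding random walks, arXiv:1608.03243.
\bibitem[Ha]{Ha} L.~Harris, Schwarz--Pick systems of pseudometrics for domains in normed linear spaces, in: Advances in Holomorphy, North-Holland, 1979.
\bibitem[Hu]{Hu} J.~Huang, Edge statistics for lozenge tilings of polygons, I: concentration of height function on strip domains, arXiv:2108.12872.
\bibitem[HL]{HL} J.~Huang, B.~Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, Probab. Theory Related Fields 175 (2019).
\bibitem[MS]{MS} J.~Mingo, R.~Speicher, Free Probability and Random Matrices, Springer, 2017.
\bibitem[Mo]{Mo} A.~Molev, Yangians and Classical Lie Algebras, AMS, 2007.
\bibitem[Pa]{Pa} F.~Parraud, On the operator norm of non-commutative polynomials in deterministic matrices and iid Haar unitary matrices, arXiv:2005.13834.
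\bibitem[PP]{PP} A.~Perelomov, V.~Popov, Casimir operators for semisimple Lie groups, Math. USSR Izv. 2 (1968).
\bibitem[Vo]{Vo} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory VI: liberation and mutual free information, Adv. Math. 146 (1999).
\end{thebibliography}

\end{document}
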